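\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bigO}{\mathcal{O}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Simpler Dynamic Colouring of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\DontPrintSemicolon
\maketitle

\begin{abstract}
Given a graph that changes by edge insertions and deletions, we wish to report
on demand the colours of vertices in a proper colouring. Christiansen, Nowicki
and Rotenberg achieved this in polylogarithmic amortised time with
$\bigO(\min\{\alpha\log\alpha,\alpha\log\log\log n\})$ colours, where $\alpha$
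is the current arboricity. Ghaffari and Grunau later reduced the number of
colours to $\bigO(\alpha)$.

We give a short, self-contained proof of the theorem of Christiansen et al.,
with $\bigO(\alpha)$ colours, $\bigO(\log^2 n)$ amortised update time and
$\bigO(\log n)$ amortised query time. Earlier proofs combine a dynamic
orientation algorithm, a dynamic reduction to logarithmic arboricity, and a
query procedure with several phases. Here an update applies two local rules,
and a query runs a five-line recursion. The analysis consists of a counting
argument, a potential function and a union bound.
\end{abstract}

\section{Introduction and Related Work}

A proper colouring of an $n$-vertex graph $G=(V,E)$ gives every vertex a
positive integer so that the two ends of each edge get different integers. We
study how to provide such a colouring, with few colours, while $G$ changes.

\paragraph{Colouring sparse graphs}
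The \emph{arboricity} $\alpha$ of $G$ is the least number of forests that
together contain all its edges. Greedy colouring in a suitable order needs at
most $2\alpha$ colours, and the clique on $2\alpha$ vertices needs that many.
Thus $\bigO(\alpha)$ is the best bound one can hope for in terms of $\alpha$.

\paragraph{Dynamic graphs}
An \emph{update} inserts or deletes one edge. If all colours are stored
explicitly, then colouring a dynamic forest with a constant number of colours
already takes $n^{\Omega(1)}$ time per update~\cite{Barba}. Henzinger, Neumann
and Wiese~\cite{HNW} therefore introduced \emph{implicit} colourings. Here a
\emph{query} asks for the colour of one vertex, and the answers given between
two consecutive updates must all come from one proper colouring. They obtained
$2^{\bigO(\alpha)}$ colours.

The main theorem of Christiansen, Nowicki and
Rotenberg~\cite[Theorem~5.1]{CNR} lowers this to
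$\bigO(\min\{\alpha\log\alpha,\alpha\log\log\log n\})$ colours, where $\alpha$
is the arboricity at the time of the query. The amortised update time is
$\bigO(\log^4 n)$ and the amortised query time is $\bigO(\log^6 n)$. These
guarantees hold with high probability against an oblivious adversary. The proof
rests on a shattering analysis of a random process with random dependencies.

\paragraph{The simplest earlier proof}
Ghaffari and Grunau~\cite[Section~3.1]{GG} found a much simpler argument, which
also gives $\bigO(\alpha)$ colours. It is the simplest that we know of, and it
has three parts.
\begin{enumerate}
\item The algorithm of~\cite{CHHRS} is used as a black box to maintain an
orientation of out-degree $\bigO(\alpha)$.
\item The reduction of~\cite[Lemma~2.5]{CNR} is used as a black box to remove
$\alpha$ from the query time. It keeps $\Theta(\log n)$ randomly partitioned
copies of the graph, schedules their updates by the method of Sawlani and
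Wang~\cite{SW}, and periodically rebuilds the partitions.
\item A query collects a set of vertices, extracts the subgraph they induce,
computes a smallest-last order~\cite{MB} of it, and colours along that order.
\end{enumerate}

\subsection{Our Results}

We give a randomised implicit colouring algorithm (Theorem~\ref{thm:main})
with
\begin{itemize}
\item $\bigO(\alpha)$ colours with high probability against an oblivious
adversary, where $\alpha$ is the current arboricity, and
\item $\bigO(\log^2 n)$ amortised update time and $\bigO(\log n)$ amortised
query time, for every outcome of the random choices.
\end{itemize}
This implies the main theorem of~\cite{CNR}, with room to spare in all three
bounds.

\paragraph{What is simpler}
Parts 1 and 2 above are replaced by a single hierarchy of levels, governed by
two local rules. There are no copies of the graph, no scheduling, no rebuilding
and no estimate of $\alpha$. Part 3 is replaced by one recursive procedure that
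colours each vertex as it returns. The proof consists of
Lemmas~\ref{lem:query}, \ref{lem:update} and~\ref{lem:height}, and it invokes
no result from the literature.

Appendix~\ref{app:worst}, which is not needed for the main theorem, shows how
to make the query bound worst-case. Our update time remains amortised. In
particular, we do not reprove the worst-case update bounds of~\cite{GG}, or
those of the separate $\bigO(\alpha^2)$- and
$\bigO(\alpha\log\alpha)$-colourings in~\cite{CNR}.

\subsection{Overview of Techniques}

Suppose that every vertex has at most $d$ out-neighbours. A queried vertex can
easily avoid their colours, so the only danger is that it has many coloured
in-neighbours. The remedy is to colour a vertex, unasked, once $2d$
in-neighbours have announced themselves to it. This trigger and its
amortisation appear in~\cite[Section~5]{CNR}, where they control the
dependencies between random experiments. Ghaffari and Grunau~\cite{GG} saw that
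they suffice for greedy colouring. We use them on an \emph{acyclic}
orientation, where the recursion itself supplies a valid colouring order.

The orientation comes from the level structure of Bhattacharya, Henzinger,
Nanongkai and Tsourakakis~\cite{BHNT}, in the adaptive form of~\cite{HNW}. In
that structure a vertex climbs when it has too many neighbours at or above its
own level. The threshold for ``too many'' doubles every $\Theta(\log n)$
levels, and so it eventually reaches $\Theta(\alpha)$. A query would then cost
$\Theta(\alpha)$ time, which is too slow.

Our main change is to stop doubling the threshold when it reaches
$\Theta(\log n)$. From there on, wherever the threshold would have doubled, a
vertex reveals one more bit of a random name and ignores all neighbours whose
names disagree with the revealed bits. Halving the degrees slows the climb just
as doubling the threshold does. The revealed bits become part of the colour, so
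the ignored edges are properly coloured for free. In this way each vertex
finds, by climbing, how finely the graph should be partitioned around it.

\subsection{Further Related Work}

Levels with growing thresholds also appear in dynamic core
decomposition~\cite{SCS}, and faster dynamic orientations are now
known~\cite{DDGW}. Our potential function is a linear variant of the one
in~\cite{BHNT}, and summing a geometric series of palettes over groups of
levels follows~\cite{HNW}. Random vertex partitioning is a standard way of
lowering arboricity, and it underlies the reduction in~\cite{CNR}. Sampling
edges at a rate that falls with the density is also familiar, for instance from
streaming algorithms~\cite{BHNT,ELM}.

\section{Preliminaries}

The vertex set is $\{1,\dots,n\}$ with $n\ge2$, and the graph starts without
edges. We count an edgeless graph as having $\alpha=1$. Logarithms are binary,
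and we work on a word RAM with words of $\Theta(\log n)$ bits. An \emph{epoch}
is the period between two consecutive updates. An \emph{oblivious} adversary
fixes its operations before the algorithm makes its random choices.

In an oriented graph, $N^+(v)$ is the set of out-neighbours of $v$. A graph of
arboricity $\alpha$ has an orientation of out-degree at most $\alpha$: root the
trees of each forest and direct all edges towards the roots. We also use the
inequality $\binom am\le(ea/m)^m$.

\section{Deterministic colouring of acyclic orientations}\label{sec:query}

In this section the graph is fixed and only queries arrive.

\begin{lemma}\label{lem:query}
Let $H$ be an acyclic oriented graph of out-degree at most $d$, where $d\ge1$,
in which any $N^+(v)$ can be listed in $\bigO(d)$ time. Then queries can be
answered from a proper colouring of $H$ with colours in $\{1,\dots,3d+1\}$, so
that any $q$ queries take $\bigO(qd)$ time in total.
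\end{lemma}

\paragraph{Description of the algorithm}
At first every vertex $v$ is uncoloured and has an empty list $A(v)$. A query
on $v$ calls Colour$(v)$ if $v$ is uncoloured, and then returns the colour
$\kappa(v)$. We say that a call made in line~\ref{line:trigger} is
\emph{triggered}.

\begin{algorithm}[H]
\For{$w\in N^+(v)$}{
  \If{$w$ is uncoloured\label{line:test}}{
    append $v$ to $A(w)$\;
    \lIf{$|A(w)|=2d$}{Colour$(w)$\label{line:trigger}}
  }
}
$\kappa(v)\gets$ the least positive integer that is not the colour of a vertex
in $N^+(v)\cup A(v)$\label{line:pick}\;
\caption{Colour$(v)$}\label{alg:colour}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:query}]
The calls in progress form a directed path that ends at the current vertex $v$.
Since $H$ is acyclic, no out-neighbour of $v$ lies on this path. A vertex $w$
found uncoloured in line~\ref{line:test} has therefore never been called. It
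follows that each vertex is called at most once, and that $A(w)$ stops growing
when the call on $w$ begins. Hence $|A(w)|\le2d$, and line~\ref{line:pick}
excludes at most $3d$ colours.

Consider an edge $v\to w$ with both ends coloured. If $w$ was coloured first,
then $v$ avoided its colour, as $w\in N^+(v)$. If $v$ was coloured first, then
$w$ was uncoloured when $v$ examined it, so $v\in A(w)$ and $w$ avoided the
colour of $v$. Thus the partial colouring is proper, and querying the remaining
vertices would complete it.

Suppose that $q$ queries lead to $r$ triggered calls. Every call creates at
most $d$ list entries, and every triggered vertex holds $2d$ entries. So
$2dr\le d(q+r)$, that is, $r\le q$. Each of the at most $2q$ calls takes
$\bigO(d)$ time, not counting the calls that it triggers.
\end{proof}

\section{Randomised $\bigO(\alpha)$ colouring}

\begin{theorem}\label{thm:main}
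For every integer constant $c\ge1$, there is a randomised algorithm that
maintains an implicit proper colouring of a dynamic $n$-vertex graph with the
following guarantees.
\begin{enumerate}
\item After $\bigO(n)$ initialisation, any $U$ updates and $Q$ queries take
$\bigO(U\log^2n+Q\log n)$ time.
\item Against an oblivious adversary, in each epoch the colours lie in
$\{1,\dots,\bigO(\alpha)\}$ with probability at least $1-n^{-c}$. Here $\alpha$
is the arboricity in that epoch.
\end{enumerate}
\end{theorem}

By a union bound and the choice of $c$, the second guarantee holds with high
probability in any polynomial number of epochs at once.

\subsection{Description of the algorithm}

Let $\lambda=\lfloor\log n\rfloor+1$, so that $2^\lambda>n$. Let $K=2^k$ be the
least power of two with $K\ge4(c+1)\lambda$. At the start we give the vertices
distinct $\lambda$-bit \emph{names}, uniformly at random. No other randomness
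is used.

\paragraph{Levels}
The levels are $0,1,\dots,L$, where $L=\lambda(\lambda+k)=\bigO(\log^2n)$.
Level $i$ belongs to \emph{group} $s=\lfloor i/\lambda\rfloor$. It has a
threshold $t_i$ and a prefix length $j_i$, given by
\[
t_i=2^{\min\{s,k\}},\qquad j_i=\max\{s-k,0\},\qquad\text{so that}\qquad
t_i\,2^{j_i}=2^s .
\]
Let $G_i$ consist of the edges of $G$ whose ends have names that agree in the
first $j_i$ bits. Then $G=G_0\supseteq G_1\supseteq\dots\supseteq G_L$, and
$G_L$ has no edges because $j_L=\lambda$.

Every vertex $v$ has a level $\ell(v)$, initially $0$. Write
$Z_i=\{u:\ell(u)\ge i\}$, and let
\[
\deg_i(v)=\text{the number of neighbours of $v$ in $G_i$ that belong to $Z_i$.}
\]
This number is non-increasing in $i$, and it does not depend on the level of
$v$ itself.

\paragraph{Updates}
After inserting or deleting an edge, we apply the following rules, in any
order, until neither applies to any vertex.
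\begin{description}
\item[Up.] If $\ell(v)=i$ and $\deg_i(v)>4t_i$, move $v$ to level $i+1$.
\item[Down.] If $\ell(v)=i+1$ and $\deg_i(v)<t_i$, move $v$ to level $i$.
\end{description}
No vertex moves above level $L$, since $G_L$ has no edges.

\paragraph{Queries}
The \emph{class} of a vertex $v$ on level $i$ is the pair $(s,p)$, where $s$ is
the group of $i$ and $p\in\{0,\dots,2^{j_i}-1\}$ is the number formed by the
first $j_i$ bits of the name of $v$. Within a class, direct every edge towards
the end $w$ for which the pair $(\ell(w),w)$ is lexicographically larger. This
orientation is acyclic. Every out-neighbour of $v$ is counted in $\deg_i(v)$,
which is at most $4t_i$ because Up does not apply.

To answer a query on $v$, we use the algorithm of Lemma~\ref{lem:query} on the
class of $v$, with $d=4t_i$. This value of $d$ is the same for the whole class.
We obtain a colour $\kappa(v)\le12t_i+1\le13t_i$, and we return
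\begin{equation}\label{eq:answer}
13\,(2^s+p\,t_i)+\kappa(v).
\end{equation}
Each epoch starts with all vertices uncoloured and all lists $A(v)$ empty. To
arrange this in constant time, we stamp colours and lists with their epoch and
treat older ones as absent.

\subsection{Analysis}

We first bound the cost of applying the rules, and then the height to which
vertices climb.

\begin{lemma}\label{lem:update}
For any choice of names, $U$ updates take $\bigO(U\log^2n)$ time. The
neighbours counted in $\deg_{\ell(v)}(v)$ can be listed in constant time each.
\end{lemma}

\begin{proof}
\emph{The cost of a move.} With each edge $uv$ we store the largest $i$ such
that $uv\in G_i$, denoted $r(uv)$. The \emph{height} of the edge is
$\min\{\ell(u),\ell(v),r(uv)\}$. Each vertex keeps its edges in doubly linked
lists, one for each height, and records their sizes. An update finds its edge
in a search tree, computes $r(uv)$, and allocates the $L+1$ lists of an end
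that has never had an edge, all in $\bigO(\log^2n)$ time.

For $i\le\ell(v)$, the edges counted in $\deg_i(v)$ are exactly the edges at
$v$ of height at least $i$. So the list for height $\ell(v)$ gives the second
claim, and the sizes of the lists for heights $\ell(v)$ and $\ell(v)-1$ tell
whether a rule applies to $v$. When $v$ moves between levels $i$ and $i+1$,
only edges counted in $\deg_i(v)$ can change height. We refile these at both
ends, and push $v$ and their other ends onto a stack of vertices to be tested.
The move thus costs $\bigO(1+\deg_i(v))$ time.

\emph{The cost of all moves.} Consider the potential
\[
\Phi=\sum_{v\in V}\ \sum_{0\le i<\ell(v)}\bigl(\deg_i(v)-3t_i\bigr).
\]
Let $v$ move from level $i$ to level $i+1$, and put $\delta=\deg_i(v)$. The sum
gains the new term $\delta-3t_i$. The only other change is that $\deg_{i+1}(u)$
grows by one for each neighbour $u$ of $v$ in $G_{i+1}$. That term occurs in
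$\Phi$ only if $\ell(u)>i+1$, and there are at most $\delta$ such neighbours.
So $\Phi$ changes by an amount between $\delta-3t_i$ and $2\delta-3t_i$, and
the reverse move changes it by the opposite amount. Consequently:
\begin{itemize}
\item an Up move, which has $\delta\ge4t_i+1$, raises $\Phi$ by at least
$\delta-3t_i\ge(1+\delta)/4$;
\item a Down move, which has $\delta\le t_i-1$, raises $\Phi$ by at least
$3t_i-2\delta\ge1+\delta$.
\end{itemize}
Every move therefore costs at most a constant times the amount by which it
raises $\Phi$.

An edge contributes at most $2L$ to $\Phi$. Hence $\Phi\le2L|E|$ at all times,
a deletion lowers $\Phi$ by at most $2L$, and an insertion does not lower it.
Initially $\Phi=0$. After $D$ deletions, the moves have thus raised $\Phi$ by
at most $2L(|E|+D)\le2LU$ in total. This proves that the rules terminate, and
gives the time bound.
\end{proof}

\begin{lemma}\label{lem:height}
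Fix an epoch, and let $s$ be the integer with $32\alpha\le2^s<64\alpha$. With
probability at least $1-n^{-c}$, no vertex lies in a group above $s$.
\end{lemma}

\begin{proof}
We may assume that a group above $s$ exists. Let $t$, $j$ and $G'$ be the
common values of $t_i$, $j_i$ and $G_i$ on the levels of group $s$. The
adversary is oblivious, so we can fix an orientation of $G$ of out-degree at
most $\alpha$ that does not depend on the names. We claim that, with
probability at least $1-n^{-c}$, all out-degrees in $G'$ are at most $t/4$.

If $s\le k$, this is certain, since $t=2^s\ge4\alpha$. Otherwise $t=K$ and
$2^{-j}=K/2^s\le K/(32\alpha)$. Put $m=K/4$. Any $m$ given out-neighbours of
$v$ all share the first $j$ bits of its name with probability at most
$2^{-jm}$; drawing names without replacement only makes agreement less likely.
So $v$ has $m$ or more out-neighbours in $G'$ with probability at most
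\[
\binom{\alpha}{m}2^{-jm}
\le\Bigl(\frac{e\alpha}{m}\cdot\frac{K}{32\alpha}\Bigr)^{m}
=\Bigl(\frac e8\Bigr)^{m}\le2^{-m}\le n^{-c-1}.
\]
A union bound over $v$ proves the claim.

Assume that all out-degrees in $G'$ are at most $t/4$, and let $i$ be a level
of group $s$. As Down does not apply, every $v\in Z_{i+1}$ satisfies
$\deg_i(v)\ge\deg_{\ell(v)-1}(v)\ge t_{\ell(v)-1}\ge t$. Therefore
\[
t\,|Z_{i+1}|\le\sum_{v\in Z_{i+1}}\deg_i(v)\le2\,|E(G'[Z_i])|
\le\frac t2\,|Z_i| .
\]
So $|Z_i|$ at least halves on each of the $\lambda$ levels of the group, and
$|Z_{(s+1)\lambda}|\le n2^{-\lambda}<1$.
\end{proof}

\subsection{Combining everything}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:answer}, the classes of group $s$ use disjoint intervals of
colours inside $(13\cdot2^s,\,26\cdot2^s]$. Thus different classes never share
a colour, and each class is properly coloured by Lemma~\ref{lem:query}. By
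Lemma~\ref{lem:height}, with probability at least $1-n^{-c}$ every occupied
group has $2^s<64\alpha$. In that case no colour exceeds $26\cdot64\alpha$,
whichever vertices are queried.

The update time is given by Lemma~\ref{lem:update}. The same lemma lets us list
the out-neighbours of $v$ in $\bigO(d)$ time, by filtering the at most $d$
neighbours counted in $\deg_{\ell(v)}(v)$. Every class has
$d\le4K=\bigO(\log n)$. Summing the bound of Lemma~\ref{lem:query} over all
classes and epochs shows that $Q$ queries take $\bigO(Q\log n)$ time.
\end{proof}

\begin{remark}
With $K=2^{\lambda+6}$, only the case $s\le k$ of Lemma~\ref{lem:height}
arises, and the names play no role. The algorithm is then deterministic, with
$\bigO(\alpha)$ colours, $\bigO(\log^2n)$ amortised update time and
$\bigO(\alpha)$ amortised query time; compare~\cite[Theorem~1.2]{GG}.

Running both versions makes the number of colours certain, and leaves only the
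query time to chance. Let $s_1$ and $s_2$ be the highest occupied groups in the
randomised and the deterministic version, found by keeping a count for each
group. The levels of the deterministic version orient $G$ acyclically with
out-degree at most $4\cdot2^{s_2}$, so $\alpha\le4\cdot2^{s_2}<256\alpha$. In
each epoch, use the randomised version if $s_1<s_2+8$, and the deterministic
one otherwise. This always gives $\bigO(\alpha)$ colours. By
Lemma~\ref{lem:height}, the randomised version is used with probability at
least $1-n^{-c}$.
\end{remark}

\appendix
\section{Worst-Case Query Time}\label{app:worst}

Ghaffari and Grunau~\cite{GG} remove the amortisation from their queries by
triggering calls at random. Their coin tosses amount to the following change in
Algorithm~\ref{alg:colour}. When $w$ is first examined in an epoch, draw
$\tau(w)$ uniformly from $\{1,\dots,6d\}$, and trigger $w$ when
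$|A(w)|=\tau(w)$. The first two paragraphs of the proof of
Lemma~\ref{lem:query} carry over and give $7d+1$ colours, so only the constant
in~\eqref{eq:answer} changes. As in~\cite{GG}, we count witnesses in the manner
of Beck~\cite{Beck}. We handle the dependence between triggers by observing
that a witness determines the thresholds involved.

\begin{lemma}
Fix $H$, the order of each list $N^+(v)$, and a sequence of queries. Any given
query triggers $m$ or more calls with probability at most $2^{-m}$.
\end{lemma}

\begin{proof}
We may imagine that all thresholds are drawn in advance. Number the iterations
of the for-loop during the given query, across all its calls, in the order in
which they begin. Suppose that at least $m$ calls are triggered, and let $P$ be
the set of numbers of the iterations that trigger the first $m$. Before the
last of these, only $m$ calls have begun, so $P\subseteq\{1,\dots,md\}$.

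Fix such a set $P$. It determines the set $W$ of the first $m$ triggered
vertices: replay the depth-first search from the queried vertex, descending
exactly at the iterations in $P$. Fix also the thresholds of all vertices
outside $W$. We claim that at most one choice of thresholds on $W$ produces
$P$.

Compare two runs of the whole query sequence that both produce $P$. Up to the
$m$th trigger of the given query, they could first diverge only at a test that
triggers some $w\in W$ in one run and not in the other. But $w$ is called only
once, and in both runs this happens at the iteration prescribed by $P$. So the
runs do not diverge. Each $w\in W$ is then triggered with the same value of
$|A(w)|$ in both, and this value is $\tau(w)$. This proves the claim.

Hence $P$ has probability at most $(6d)^{-m}$, and a union bound over $P$ gives
$\binom{md}{m}(6d)^{-m}\le(e/6)^m\le2^{-m}$.
\end{proof}

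Take $m=c\lambda$ and recall that $d=\bigO(\log n)$. Against an oblivious
adversary, each individual query then takes $\bigO(\log^2n)$ time with
probability at least $1-n^{-c}$. The bounds on the update time and on the
number of colours are as in Theorem~\ref{thm:main}.

\end{document}
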